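\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
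\DeclareMathOperator{\dv}{div}

\title[Affine $\G_a$-threefolds with prescribed degenerate fibers]{Affine $\G_a$-threefolds with prescribed degenerate fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all local types of complex normal affine $\G_a$-threefolds over a given quotient surface: as in Fieseler's theorem on surfaces, the germs along the degenerate divisors can be prescribed freely. We classify the threefolds with a proper action and no two-dimensional fibers, among them all factorial threefolds with a proper action. We also study Hed\'en's question on the graded algebras of affine extensions of $\SL_2$. An algebra generated in degree one occurs exactly when its ideal is integrally closed, and every algebra with rational singularities and log canonical threshold at most one occurs. Finally, the graded algebra of a smooth affine extension need not be finitely generated.
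\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Spec(B)$ be a complex normal affine variety of dimension at most three with a nontrivial $\G_a$-action, given by a locally nilpotent derivation $D$. By Zariski's finiteness theorem there is a quotient variety $S=\Spec(\ker D)$. If $X$ is a surface, Fieseler \cite{Fie94} showed that it is determined by the curve $S$ and its germs along the degenerate fibers, and that these germs are subject to no global condition.

For threefolds, the morphism $X\to S$ may miss points and may contract divisors. Hed\'en \cite{Hed} isolated these phenomena as follows. Let $o\in S$ be a regular closed point with maximal ideal $\fm$, put $S_*=S\setminus\{o\}$, and let $P\to S_*$ be a principal $\G_a$-bundle. An \emph{affine extension} of $P$ is a normal affine $\G_a$-threefold over $S$ whose restriction to $S_*$ is $P$. He constructed two families of extensions of $\SL_2\to\A^2_*$. Dubouloz, Hed\'en and Kishimoto \cite{DHK20} described the extensions that are $\A^1$-bundles over the blowup of $o$. They also found the orbit spaces of smooth extensions with a proper action and exceptional fiber $\A^2$, and showed that each is attained by an affine extension.

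We allow arbitrary degenerations. Throughout, $S$ is a normal affine surface, $R=\cO(S)$, and $K$ is the fraction field of $R$.

\begin{definition}\label{def:germ}
A \emph{place} is the valuation $w$ of a prime divisor on a normal surface projective and birational over $S$. It is \emph{exceptional} if its center on $S$ is a point. A \emph{germ} at $w$ is a normal finitely generated $\cO_w$-subalgebra $G\subset K[t]$ which is stable under $D=\partial/\partial t$ and satisfies $KG=K[t]$ and $G\cap K=\cO_w$. The \emph{standard} germ is $\cO_w[t]$.

A \emph{datum} consists of a germ at every prime divisor of $S$, standard for all but finitely many, together with germs at finitely many exceptional places. Two data have the same \emph{type} if they involve the same places and their germs at each place $w$ differ by a translation $t\mapsto t+\tau_w$ with $\tau_w\in K$.
\end{definition}

A germ is the analogue, over the discrete valuation ring $\cO_w$, of one of Fieseler's surfaces. In section~\ref{sec:germs} we attach a datum to every normal affine $\G_a$-threefold with quotient $S$, and this datum determines the threefold. In section~\ref{sec:types} we show that there is no restriction on its type.

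\begin{theorem}\label{thm:types}
$(1)$ Every datum on $S$ has the type of a normal affine $\G_a$-threefold with quotient $S$. If all germs are regular, the threefold can be chosen smooth.

$(2)$ Let $P\to S_*$ be a nontrivial principal $\G_a$-bundle, and let germs be given at finitely many exceptional places centered at the regular point $o$. Then, up to translations, these are exactly the germs along the exceptional fiber of some affine extension of $P$.
\end{theorem}

The idea of modifying an $\A^1$-bundle over a blowup comes from \cite{DHK20}. As applications we characterize all smooth orbit spaces of proper actions on affine threefolds (Proposition~\ref{prop:orbit}). We also show that every normal $\A^1$-uniruled affine surface is a component of an exceptional fiber (Corollary~\ref{cor:fiber}). For normal surfaces, this answers a question from the introduction of \cite{DHK20}.

In contrast with the surface case, the translations in Theorem~\ref{thm:types} cannot be omitted, even for $S=\A^2$ (Example~\ref{ex:twist}). In section~\ref{sec:bundles} we find exactly which translations are allowed for the standard type.

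\begin{theorem}\label{thm:bundles}
Let $o\in S$ be any closed point, let $Y\to S$ be a resolution of the singularity at $o$, and let $P\to S_*$ be a principal $\G_a$-bundle.

$(1)$ If $P$ does not extend to a principal $\G_a$-bundle over $Y$, then $P$ is affine.

$(2)$ If $P$ extends and is nontrivial, then $\cO(P)$ is not finitely generated.
\end{theorem}

For regular $o$ this says that nontrivial bundles are affine \cite{DF14}, \cite[Cor.~3.3]{Hed}. The homogeneous case of (1) belongs to Brenner's theory of tight closure, from which we take the use of ample rank two bundles \cite{Bre03}. The prototype of (2) is Neeman's example over an elliptic cone \cite{Nee88}. Theorem~\ref{thm:bundles} yields the classification of factorial affine threefolds with a proper $\G_a$-action (Corollary~\ref{cor:proper}).

Section~\ref{sec:graded} concerns the graded algebra
$$\gr_D(B)=\bigoplus_{\nu\ge0}D^\nu(B_{\le\nu})\,t^\nu\subset R[t],\qquad B_{\le\nu}=\ker D^{\nu+1}.$$
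Its first ideal $D(B_{\le1})$ is the \emph{plinth ideal}. Hed\'en asks which algebras $C=R\oplus\bigoplus_{\nu\ge1}\fc_\nu t^\nu$, with $\fm$-primary ideals $\fc_\nu$, arise from affine extensions of $\SL_2$ \cite[Question~4.10]{Hed}. If $C$ is finitely generated, choose $N$ with $\fc_{kN}=\fc_N^k$ for all $k$. We write $\cJ(C)=\cJ(\fc_N^{1/N})$ for the multiplier ideal and $\lct(C)=N\lct(\fc_N)$ for the log canonical threshold at $o$.

\begin{theorem}\label{thm:graded}
$(1)$ Let $S$ be smooth and let $C$ be finitely generated with rational singularities. If $\cJ(C)$ annihilates $[P]\in H^1(S_*,\cO)$, then $C$ is the graded algebra of an affine extension of $P$. For $P=\SL_2$ this condition reads $\lct(C)\le1$.

$(2)$ For an $\fm$-primary ideal $\fb\subset\C[x,y]$ the following are equivalent:
\begin{itemize}
\item[(a)] $\bigoplus_\nu\fb^\nu t^\nu$ is the graded algebra of an affine extension of $\SL_2$;
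\item[(b)] $\fb$ is the plinth ideal of an affine extension of $\SL_2$;
\item[(c)] $\fb$ is integrally closed.
\end{itemize}
The extension in $\mathrm{(a)}$ is unique, and every extension with plinth ideal $\fb$ has an equivariant birational morphism to it.
\end{theorem}

Both families of \cite{Hed} are instances of (1), with thresholds $2/(n+2)$ and $1$. Whether $\gr_D(B)$ is always finitely generated was left open in \cite[Remark~4.6]{Hed}. The equivalent property of the Rees algebra $\bigoplus_\nu B_{\le\nu}$ is studied in \cite{DHK19}. We settle this in section~\ref{sec:nonfg}.

\begin{theorem}\label{thm:nonfg}
The algebra $\gr_D(B)$ fails to be finitely generated for

$(1)$ a smooth affine extension of $\SL_2$ with a proper action;

$(2)$ a smooth factorial affine threefold with a proper action.
\end{theorem}

These results fall short of a complete classification in two respects. For a general type we do not determine all translations that give affine threefolds. Also, Hed\'en's question receives a complete answer only for algebras generated in degree one.

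\section{Germs and bundles over blowups}\label{sec:germs}

Let $X=\Spec(B)$ be a normal affine $\G_a$-threefold with quotient $S$. Choose $r\in B$ with $a=Dr\in R\setminus\{0\}$ and put $t=r/a$, so that $B_a=R_a[t]$. If a prime divisor of $X$ does not dominate $S$, its valuation $v$ restricts on $K$ to a multiple of a place $w$, by Abhyankar's inequality. We then write $v\mid w$. For each place $w$ arising in this way, put
$$G_w=K[t]\cap\bigcap_{v\mid w}\cO_v .$$

\begin{proposition}\label{prop:datum}
The algebras $G_w$ form a datum, and $B=\bigcap_wG_w$.
\end{proposition}

\begin{proof}
The equality holds because $B$ is normal. Only the finitely many components of $\{a=0\}$ contribute exceptional places or nonstandard germs.

Suppose that a curve in $S$ does not occur among the places. Take a rational function on $S$ whose only pole is this curve. Multiply it by an element of $R$ that does not vanish on the curve and has high order at the exceptional places that occur. The product is an invariant element of $B$ outside $R$, which is absurd.

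It remains to see that $G_w$ is finitely generated. The normalization of $\cO_wB$ is a two-dimensional algebra of finite type over $\cO_w$, and each $v\mid w$ defines a component of its special fiber. The ring $G_w$ is obtained by deleting the other components. By Nagata's theorem, the complement of a curve in a normal excellent affine scheme of dimension two is affine (see \cite{Bre02}). This proves the claim.
\end{proof}

Let $Y$ be a normal surface, projective and birational over $S$, and let $Z$ be an effective Cartier divisor on $Y$. An $\cO(Z)$-torsor $W\to Y$ is given by an open cover $(Y_\alpha)$ and functions $\sigma_\alpha\in K$ with $\sigma_\alpha-\sigma_\beta\in\cO(Z)(Y_\alpha\cap Y_\beta)$. If $z_\alpha$ is a local equation of $Z$, then $z_\alpha(t-\sigma_\alpha)$ is a fiber coordinate over $Y_\alpha$. The derivation $D$ defines a $\G_a$-action on $W$, which makes $W$ a principal bundle outside $Z$. The functions of degree at most one on the fibers form an extension
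$$0\to\cO_Y\to\cF\to\cO_Y(-Z)\to0,$$
and $W=\PP(\cF)\setminus\Sigma$, where $\Sigma\in|\cO(1)|$ is the section at infinity.

We use Gieseker's theorem \cite[Thm.~2.2]{Gie71}: on a smooth complex projective curve, a nonsplit extension of an ample line bundle by $\cO$ is ample.

\begin{lemma}\label{lem:affine}
Suppose that for every exceptional curve $E\subset Y$ we have $Z\cdot E<0$ and the pullback of $W$ to the normalization $\tilde E$ is nontrivial. Then $W$ is affine. If $Z\cdot E\le-2$ for all exceptional $E$, a general $\cO(Z)$-torsor satisfies this hypothesis.
\end{lemma}

\begin{proof}
The bundle $\cF$ is ample on every $\tilde E$. So $\Sigma$ is ample on every fiber of $\PP(\cF)\to S$, hence ample, and its complement is affine. For the second claim, $H^1(\tilde E,\cO(Z))\ne0$ by Riemann--Roch. The restriction map from $H^1(Y,\cO(Z))$ onto this space is surjective, because $H^2$ of coherent sheaves vanishes on $Y$.
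\end{proof}

Now let $Y\to S$ be an isomorphism over $S_*$ and smooth along its exceptional locus $\Delta$, and let $Z$ be supported on $\Delta$. We say that a principal bundle $P\to S_*$ \emph{extends with poles $Z$} if it is the restriction of an $\cO(Z)$-torsor. Since $H^1(S_*,\cO)=\varinjlim_ZH^1(Y,\cO(Z))$, this holds for all sufficiently large $Z$.

\begin{lemma}\label{lem:duality}
If $o$ is regular, then $P$ extends with poles $Z$ if and only if the ideal $H^0(Y,K_{Y/S}-Z)$ annihilates $[P]$.
\end{lemma}

\begin{proof}
The sequence $H^1(Y,\cO(Z))\to H^1(S_*,\cO)\to H^2_\Delta(Y,\cO(Z))$ is exact, and its middle term is $H^2_\fm(R)$. By local duality, the second map is Matlis dual to the completion of the inclusion $H^0(Y,K_{Y/S}-Z)\subset R$. Its kernel is therefore the annihilator of this ideal.
\end{proof}

\section{Threefolds of a prescribed type}\label{sec:types}

Let $G_1,\dots,G_n$ be the germs of a datum that are nonstandard or lie at exceptional places. Choose a resolution $Y\to S$ on which their places are curves $E_1,\dots,E_n$. For part (2) of Theorem~\ref{thm:types} we modify $S$ only over $o$.

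Spread $\Spec(G_i)$ out to a normal affine $\G_a$-variety $X_i$ over an affine neighbourhood $U_i$ of the generic point of $E_i$. After shrinking $U_i$, the following hold.
\begin{itemize}
\item The set $U_i$ meets no other $E_j$ and no other exceptional curve, and $E_i\cap U_i$ has an equation $z_i$.
\item Over $U_i\setminus E_i$ the variety $X_i$ is the trivial bundle with coordinate $t$.
\item Every divisor of $X_i$ lying over $E_i$ dominates $E_i$.
\item If $G_i$ is regular, then $X_i$ is smooth.
\end{itemize}
Fix $k$ with $z_i^kt\in\cO(X_i)$ for all $i$. Blow up the finitely many points of the sets $E_i\setminus U_i$. Let $N\subset Y$ be the union of the exceptional curves other than $E_1,\dots,E_n$, and put $U=Y\setminus N$. Then $E_i\cap U=E_i\cap U_i$.

Suppose that $Z$ is supported on $N\cup\bigcup E_i$, with coefficient $k_i>k$ along $E_i$, and that $W$ is an $\cO(Z)$-torsor. A section of $W$ over $U_i$ amounts to an element $\tau_i\in K$ such that $z_i^{k_i}(t-\tau_i)$ is a fiber coordinate. The translate of $X_i$ by $\tau_i$ maps to $W|_{U_i}$, isomorphically over $U_i\setminus E_i$. Its fiber over $E_i$ is sent into the chosen section, because $k_i>k$. Gluing these translates to the rest of $W|_U$ gives a normal $\G_a$-variety $X$ with an affine birational morphism
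\begin{equation}\label{eq:glue}
X\longrightarrow W|_U .
\end{equation}

No divisor of $X$ maps to a point of $U$. The prime divisors of $U$ are the curves of $S$ and the exceptional curves among the $E_i$. Hence $\cO(X)^{\G_a}=R$, and if $X$ is affine, its datum has the given type. So it remains to choose $W$ and the sections in such a way that $X$ is affine.

\begin{proof}[Proof of Theorem~$\ref{thm:types}$]
Let $H$ be an effective exceptional divisor with $-H$ very ample.

(1) Take $Z=(k+1)\sum E_i+mH$ with $m\gg0$. By Lemma~\ref{lem:affine} there is an affine $\cO(Z)$-torsor $W$. The open subset $W|_U$ is the complement of a Cartier divisor, so it is affine. For any choice of sections, $X$ is then affine by \eqref{eq:glue}. It is smooth if all the $X_i$ are.

(2) Let $\Delta$ be the reduced exceptional divisor, and take $Z=mH$ with $m$ so large that $k_i>k$, that $-Z\cdot E_i\ge\#(E_i\cap N)$ for all $i$, and that $P$ extends with poles $Z-\Delta$. Let $W$ be the $\cO(Z)$-torsor induced by such an extension. Its class restricts to zero on $\Delta$, so $W|_{E_i}$ is a line bundle of degree $Z\cdot E_i<0$ on $E_i\simeq\PP^1$.

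This line bundle has a rational section with no zeros whose set of poles is exactly $E_i\cap N$. Its graph $\Gamma_i$ is closed in $W$ and lies over $E_i\cap U_i$. Since $U_i$ is affine, $\Gamma_i$ extends to a section of $W$ over $U_i$. We use these sections to construct $X$. Then $X|_{S_*}=P$, and $X\setminus P$ maps into $\bigcup\Gamma_i$.

As $H^1(Y,\cO_Y)=0$ and $-Z$ is base point free, $\cF$ is globally generated. The morphism defined by $|\Sigma|$ thus restricts to a proper morphism from $W$ to an affine variety. Let $\varphi\colon W\to W_0$ be its Stein factorization. Then $W_0$ is normal and affine, and $\varphi$ is proper and birational.

The only complete curve of $W$ over $E_i$ is the zero section. Let $\Omega_i$ be its complement in $W|_{U_i}$. Then $\Omega_i$ contains $\Gamma_i$ and meets no complete curve, so $\varphi$ identifies $\Omega_i$ with an open subset of $W_0$. The sets $\Omega_i$ and $W_0\setminus\bigcup\varphi(\Gamma_i)$ form an open cover of $W_0$.

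Over $\Omega_i$ the morphism $X\to W_0$ is affine by \eqref{eq:glue}. Over the remaining open set it agrees with $P\to W_0$, which is affine because the nontrivial bundle $P$ is an affine variety \cite[Cor.~3.3]{Hed}. Hence $X$ is affine.
\end{proof}

A proper $\G_a$-action is free, and it is a principal bundle over its orbit space, which is a separated algebraic space. The next result describes the smooth orbit spaces.

\begin{proposition}\label{prop:orbit}
A smooth surface $V$ is the orbit space of a proper $\G_a$-action on an affine threefold if and only if it contains no complete curve and carries two algebraically independent regular functions.
\end{proposition}

\begin{proof}
A principal $\G_a$-bundle over a complete curve is never affine: it is either trivial or has only constant functions. Moreover, the invariant ring of an affine threefold has transcendence degree two. So the conditions are necessary.

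Conversely, $\cO(V)$ is finitely generated by Zariski's theorem, and $V\to S=\Spec\cO(V)$ is birational by normality. Embed $V$ as the complement of a divisor in a smooth surface $Y$ projective over $S$. Lemma~\ref{lem:affine} gives an effective exceptional divisor $Z$ and an affine $\cO(Z)$-torsor $W$. Then $W|_V$ is affine.

The scheme $Z\cap V$ is a curve without complete components, so it is affine and $W$ has a section over it. Locally, with fiber coordinate $u$ and equation $z$ of $Z$, this section reads $u\equiv u_0\bmod z$. Adjoining $(u-u_0)/z$ defines a principal $\G_a$-bundle over $V$ that is affine over $W|_V$, hence affine.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $P\to S_*$ be nontrivial, with $o$ regular. Every normal $\A^1$-uniruled affine surface $F$ is an irreducible component of the exceptional fiber of an affine extension of $P$.
\end{corollary}

\begin{proof}
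A resolution of $F$ is connected at infinity and has logarithmic Kodaira dimension $-\infty$. By the theorem of Miyanishi--Sugie and Russell \cite{Miy01,Rus81}, it contains an open cylinder $\Gamma\times\A^1$.

Let $w=\ord_o$, with uniformizer $\pi$ and residue field $\kappa\simeq\C(\PP^1)$. Write $\C(\Gamma)=\kappa[z]/(\bar q)$ and lift $\bar q$ to a monic polynomial $q\in\cO_w[z]$. For $z=\pi^2t$, the algebra $G=\cO_w[z,q(z)/\pi]$ is a germ whose special fiber is the affine line over $\C(\Gamma)$. It satisfies $DG\subset\pi G$.

Apply Theorem~\ref{thm:types}(2) to $G$, with $U_1$ sufficiently small. We obtain an extension $\Spec(B_1)$ whose exceptional fiber is $\Gamma'\times\A^1$ with $\Gamma'\subset\Gamma$ open. The ideal $\fp$ of this fiber contains $DB_1$, and $\cO(F)\subset B_1/\fp$ is a birational inclusion.

Let $B_0\subset B_1$ be generated over $R$ by lifts of generators of $\cO(F)$, by the products of generators of $\fm$ with generators of $B_1$, and by all iterated derivatives of these elements. Then $B_0$ is finitely generated and $D$-stable, it agrees with $B_1$ over $S_*$, and its image in $B_1/\fp$ is $\cO(F)$. Its normalization $B\subset B_1$ defines an affine extension of $P$. The ring $B/(\fp\cap B)$ is finite and birational over $\cO(F)$, so it equals $\cO(F)$.
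\end{proof}

\section{Principal bundles over a punctured singular surface}\label{sec:bundles}

In this section $o$ may be singular. Whether $P$ extends to $Y$ does not depend on the resolution, since blowing up a smooth point does not change $H^1(Y,\cO_Y)$. We may therefore assume that the exceptional locus $\bigcup E_j$ is nonempty and has simple normal crossings.

\begin{proof}[Proof of Theorem~$\ref{thm:bundles}(1)$]
We extend $P$ with the smallest possible poles, and use this extension to find an ample divisor supported at infinity.

\emph{Step 1.} Let $H$ be an effective exceptional $\Q$-divisor with $H\cdot E_j<0$ for all $j$. The bundle $P$ extends with poles $\lfloor\lambda H\rfloor$ for large $\lambda$, but not for $\lambda=0$. After a small perturbation of $H$, the divisor $\lfloor\lambda H\rfloor$ grows by one component at a time in the relevant bounded range of $\lambda$.

We thus find a rational $\lambda>0$ and a component $E$ with the following properties. The divisor $\rho=\lambda H$ has an integer coefficient $e$ along $E$, and $P$ extends with poles $Z=\lfloor\rho\rfloor$ but not with poles $Z-E$. Let $W$ be such an extension, given by functions $\sigma_\alpha$. By the exact sequence
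$$H^1(Y,\cO(Z-E))\to H^1(Y,\cO(Z))\to H^1(E,\cO(Z)),$$
the torsor $W|_E$ has no section.

\emph{Step 2.} Adjoin roots of finitely many local equations of a multiple of $\rho$, and normalize. This gives a finite cover $g\colon Y'\to Y$ on which $\rho'=g^*\rho$ is Cartier. Since $\rho'\ge g^*Z$, the $\sigma_\alpha$ define an $\cO(\rho')$-torsor $W'$. We claim that $W'$ has no section over the normalization $\tilde E$ of any curve lying over $E$.

Let $\pi\in K$ be a uniformizer along $E$. Fix a chart $Y_0$ meeting $E$, and use $\pi^e(t-\sigma_0)$ as the fiber coordinate at the generic point of $E$. For $q\in E\cap Y_\alpha$ put
$$s_q=\pi^e(\sigma_\alpha-\sigma_0)|_E\in\C(E),\qquad r_q=\ord_q\big((\rho-e\dv\pi)|_E\big)\in\Q .$$
A section of $W'$ over $\tilde E$ is an element $\eta\in\C(\tilde E)$ satisfying $\ord_q(\eta-s_q)\ge-r_q$ for every $q$ and every extension of $\ord_q$ to $\C(\tilde E)$.

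The mean $\eta_0\in\C(E)$ of the conjugates of $\eta$ satisfies the same inequalities. Its orders are integers, so $\ord_q(\eta_0-s_q)\ge-\lfloor r_q\rfloor$. Because the crossings are normal, $\lfloor r_q\rfloor$ is the order at $q$ of $(Z-e\dv\pi)|_E$. Thus $\eta_0$ is a section of $W|_E$. This contradiction proves the claim.

\emph{Step 3.} Let $\cF'$ be the rank two bundle of $W'$, an extension of $\cO(-\rho')$ by $\cO$. It is nef on every curve over $o$. By Step~2 and Gieseker's theorem, it is ample on those lying over $E$.

There is a $\Q$-divisor $M=E+\sum_{E_j\ne E}a_jE_j$ with all $a_j>0$ and $M\cdot E_j>0$ for $E_j\ne E$. Indeed, the solution of the equations $M\cdot E_j=0$, $E_j\ne E$, has positive coefficients, because the exceptional locus is connected and negative definite. A small perturbation of it does the job.

For small rational $\varepsilon>0$, the $\Q$-twist of $\cF'$ by $\varepsilon g^*M$ is ample on every curve over $o$. Consequently the sum of $\Sigma'$ and the pullback of $\varepsilon g^*M$ is an ample effective $\Q$-divisor on $\PP(\cF')$. The complement of its support is $P\times_YY'$, which is therefore affine. It is finite and surjective over $P$, so $P$ is affine by Chevalley's theorem.
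\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:bundles}(2)$]
Let $W\to Y$ be a principal bundle extending $P$. We first show that $\cO(P)=\cO(W)$. Let $0\ne f\in\cO(P)$ have degree $n$ in $t$. Let $\Phi=\sum\phi_jE_j$, where $-\phi_j$ is the order of $f$ along the preimage of $E_j$. Then $f$ is a section of $\Sym^n\cF\otimes\cO(\Phi)$ that does not vanish identically on any $E_j$. As $\Sym^n\cF$ is an iterated extension of trivial line bundles, $\Phi\cdot E_j\ge0$ for all $j$. Negative definiteness gives $\Phi\le0$, so $f\in\cO(W)$.

Suppose now that $\cO(P)$ is finitely generated, and put $X=\Spec\cO(P)$. Then $X|_{S_*}=P$. The fiber of $X$ over $o$ receives that of $W$, so it is nonempty. It has dimension at most one, because $\cO(X)=\cO(P)$.

A general hypersurface through a point of this fiber is quasi-finite over $S$ at that point. It yields a finite normal cover $T$ of the henselization of $S$ at $o$ such that $P$ has a section over the punctured spectrum of $T$. Thus $[P]\in H^2_\fm(R)$ vanishes on $T$. Taking the trace gives $[P]=0$, contrary to the hypothesis.
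\end{proof}

The classes that extend to $Y$ form a subspace $N_o\subset H^2_\fm(R)$, namely the injective image of $H^1(Y,\cO_Y)$. Its dimension is the geometric genus of the singularity. Hence all nontrivial bundles over $S_*$ are affine exactly when $o$ is a rational singularity.

\begin{corollary}\label{cor:proper}
Normal affine threefolds with a proper $\G_a$-action, quotient $S$ and no two-dimensional fibers correspond, up to equivariant isomorphism over $S$, bijectively to the pairs consisting of a finite set $\Lambda\subset S$ and classes
$$c_o\in H^2_{\fm_o}(R)\setminus N_o,\qquad o\in\Lambda .$$
The factorial affine threefolds with a proper action are exactly those obtained in this way from factorial surfaces $S$.
\end{corollary}

\begin{proof}
The orbit space is separated, birational and quasi-finite over $S$. By Zariski's Main Theorem it is an open subset of $S$. Its ring of functions is $R$, so its complement $\Lambda$ is finite. Principal bundles over $S\setminus\Lambda$ are classified by $\bigoplus_{o\in\Lambda}H^2_{\fm_o}(R)$. Affineness is local on $S$, and a bundle that is trivial on a punctured neighbourhood of $o$ is not affine. So Theorem~\ref{thm:bundles} gives the first claim.

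On a factorial threefold, a divisor contracted to a point would have an invariant equation, which is impossible. Finally, such a bundle has the same class group as $S$.
\end{proof}

Problem~1.4 of \cite{GKMR} asks whether a smooth, factorial, simply connected, rational affine $\G_a$-threefold has a smooth quotient. Example~1.6(1) there is a singular factorial rational affine surface whose smooth locus is simply connected. Applying Corollary~\ref{cor:proper} to this surface, with $\Lambda$ its singular set, answers the problem in the negative.

\begin{example}\label{ex:twist}
Let $\ell_1,\dots,\ell_4\in\C[x,y]$ be general linear forms. Consider the datum on $\A^2$ with germs $\cO_w[\ell_it,\ell_it^2]$ along $\ell_i=0$, the germ $\cO_w[t-\frac1{xy}]$ along $x=0$, and standard germs elsewhere. Let $B$ be the intersection of these germs.

On the elliptic cone $z^2=\ell_1\ell_2\ell_3\ell_4$, the class $z/(xy)$ spans $N_o$. Let $P'$ be the corresponding principal bundle, with coordinate $t'=zt$ over $x\ne0$. Then $B$ is the ring of invariants of $\cO(P')$ under $(z,t')\mapsto(-z,-t')$, and $\cO(P')$ is the integral closure of $B$ in a quadratic extension. By Theorem~\ref{thm:bundles}(2), $B$ is not finitely generated. So this datum belongs to no affine threefold, although its type does.
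\end{example}

\section{The graded algebra of an affine extension}\label{sec:graded}

From now on $S$ is smooth, except in the proof of Theorem~\ref{thm:nonfg}(2).

\begin{proof}[Proof of Theorem~$\ref{thm:graded}(1)$]
Let $Y\to S$ be a log resolution of $\fc_N$, and write $\fc_N\cO_Y=\cO_Y(-N\rho)$. Since $C$ is normal,
$$\fc_\nu=H^0\big(Y,\cO(-\lceil\nu\rho\rceil)\big).$$
The variety $T=\Spec_Y\bigoplus_\nu\cO(-\lceil\nu\rho\rceil)t^\nu$ has toric singularities, and it is proper and birational over $\Spec(C)$. Both varieties have rational singularities, so $H^1(T,\cO_T)=0$. In other words,
\begin{equation}\label{eq:vanish}
H^1\big(Y,\cO(-\lceil\nu\rho\rceil)\big)=0\qquad\text{for all }\nu\ge0 .
\end{equation}

By definition $\cJ(C)=H^0(Y,K_{Y/S}-\lfloor\rho\rfloor)$. Lemma~\ref{lem:duality} shows that $P$ extends with poles $\lfloor\rho\rfloor$, say by functions $\sigma_\alpha$. Define
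$$\cA|_{Y_\alpha}=\bigoplus_{\nu\ge0}\cO(-\lceil\nu\rho\rceil)\,(t-\sigma_\alpha)^\nu\subset K[t].$$
We have
$$\cO(-\lceil\nu\rho\rceil)\,(\sigma_\alpha-\sigma_\beta)^k\subset\cO(-\lceil(\nu-k)\rho\rceil),$$
so by the binomial formula these algebras agree on overlaps. The sheaf $\cA$ is $D$-stable and locally isomorphic to $\cO_T$, hence normal. Over $S_*$ it is the sheaf of functions on $P$.

The quotient $\cA_{\le\nu}/\cA_{\le\nu-1}$ is $\cO(-\lceil\nu\rho\rceil)$. By \eqref{eq:vanish} and induction, $H^1(Y,\cA_{\le\nu})=0$ for all $\nu$. Therefore $B=H^0(Y,\cA)$ satisfies $\gr_D(B)=C$. In particular $B$ is finitely generated, and $\Spec(B)$ is an affine extension of $P$.

The class of $\SL_2$ is $1/(xy)$, whose annihilator is $\fm$. The inclusion $\cJ(C)\subset\fm$ means that $\lct(C)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:graded}(2)$]
Write $A=\cO(\SL_2)=\C[x,y,u,v]/(xv-yu-1)$, with $Du=x$ and $Dv=y$. For an $\fm$-primary ideal $\fb$ put
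$$L(\fb)=\{f\in A_{\le1}\;;\;Df\in\fb\}.$$
If an extension $\Spec(B)$ has plinth ideal $\fb$, then $B_{\le1}=L(\fb)$, because $B\supset R$. Clearly (a) implies (b).

\emph{Case 1: $\fb\subset\fm^2$.} Let $\bar\fb$ be the integral closure of $\fb$, and write $\fb\cO_Y=\cO(-Z)$ on a log resolution. By Zariski's theory of complete ideals, $H^0(Y,\cO(-\nu Z))=\bar\fb^\nu$, and \eqref{eq:vanish} holds for $\rho=Z$ \cite{Lip69}. Moreover $\cJ(\fb)\subset\cJ(\fm^2)=\fm$. The construction above therefore gives an extension $\Spec(B')$ with $\gr_D(B')=\bigoplus\bar\fb^\nu t^\nu$. This shows that (c) implies (a).

In this construction $\cA_{\le\nu}=\Sym^\nu\cF$, where $\cF$ is an extension of $\cO(-Z)$ by $\cO$ with $H^0(\cF)=L(\bar\fb)$. The submodule $L(\fb)$ generates $\cF$, since it contains $1$ and maps onto $\fb$. Hence $\bigoplus_\nu H^0(\Sym^\nu\cF)$ is finite over the subalgebra generated by $L(\fb)$, and so $B'$ is integral over $R[L(\fb)]$.

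If $\Spec(B)$ has plinth ideal $\fb$, normality of $B$ now gives $B\supset B'$. Thus $\fb\supset\bar\fb$, and (b) implies (c).

\emph{Case 2: $\fb\not\subset\fm^2$.} After a linear change of coordinates, $\fb=(x^n,y-x\psi(x))$ for a polynomial $\psi$. The substitution $(y,v)\mapsto(y-x\psi,\,v-u\psi)$ is an equivariant automorphism of $\SL_2$, so we may assume that $\fb=(x^n,y)$. This ideal is integrally closed, and we only have to prove (a). With $p=x^{n-1}u$, put
$$B'=R[L(\fb)]=\C[x,y,p,v]/(yp-x^nv+x^{n-1}).$$
This hypersurface is smooth outside $\{x=y=p=0\}$, hence normal, and it equals $\SL_2$ over $\A^2_*$. The leading terms of $p$ and $v$ are $x^nt$ and $yt$. Their ideal of relations over $R$ is generated by $yp-x^nv$, which is the leading part of the defining equation. Hence $\gr_D(B')=\bigoplus\fb^\nu t^\nu$.

In both cases, every extension $\Spec(B)$ with plinth ideal $\fb$ satisfies $B\supset B'$. If the two graded algebras agree, induction on the degree gives $B=B'$.
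\end{proof}

Normal monomial algebras are toric and so have rational singularities. Thus every finitely generated normal monomial algebra $C$ with $\lct(C)\le1$ occurs for $\SL_2$. So does every finitely generated $C$ with rational singularities and $\fc_\nu\subset\fm^{2\nu}$. The condition on the threshold is not necessary in general, as the ideals $(x^n,y)$ show.

\section{Graded algebras that are not finitely generated}\label{sec:nonfg}

If $\gr_D(B)$ is finitely generated, then so is the Rees algebra $\bigoplus_\nu B_{\le\nu}$: it is generated by lifts of the generators together with $1\in B_{\le1}$. We show that the Rees algebra is not finitely generated in two examples. The first adapts Zariski's example of a nef and big divisor that is not semiample. The second adapts Mumford's example of a ruled surface \cite[1.5.A, 2.3.A]{Laz04}.

\begin{proof}[Proof of Theorem~$\ref{thm:nonfg}(1)$]
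Grade $A=\cO(\SL_2)$ by giving $x,y$ weight $1$ and $u,v$ weight $-1$. Then $V=\Spec(A_0)$ is the complement of the diagonal in $\PP^1\times\PP^1$, with coordinates $([x:y],[u:v])$. The extension $X_0=\Spec(A_{\ge0})$ is a line bundle over $V$, whose zero section is the exceptional fiber \cite[\S6]{Hed}. One chart of $X_0$ is $\Spec\C[x,z,\xi]$, with $z=y/x$, $\xi=xu$ and $D=x^2\partial_\xi$.

Let $\Gamma\subset\PP^1\times\PP^1$ be a smooth curve of bidegree $(2,2)$. Choose twelve points $p_i=(z_i,\xi_i)$ of $\Gamma$ in this chart, with distinct $z_i$, such that the degree zero bundle $\cO_\Gamma(2,4)(-\sum p_i)$ is not torsion. Let $I\subset A_0$ be their ideal, and put
$$B=A_{\ge0}[\,I\,A_{-2}\,].$$
This is an affine modification of $X_0$. The variety $\Spec(B)$ is the union of $\SL_2$ and the twelve charts
$$\Spec\C\Big[x,\ \frac{z-z_i}{x^2},\ \frac{\xi-\xi_i}{x^2}\Big],$$
on which $\G_a$ translates the last coordinate. So $\Spec(B)$ is a smooth affine extension of $\SL_2$. Since the $z_i$ are distinct, its orbit space is an open subset of a blowup of $\A^2$, and the action is proper.

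The weight $-2n$ part of $B$ is $I^nA_{-2n}$. The weight $-2n$ part of $A_{\le4n}$ is the space of forms of bidegree $(2n,4n)$ in $(x,y;u,v)$. Blow up the points $p_i$, with exceptional curves $F_i$, and put $L=\cO(2,4)(-\sum F_i)$. Then the weight $-2n$ part of $B_{\le4n}$ is $H^0(L^n)$.

If the bigraded Rees algebra were finitely generated, then so would be its subalgebra $\bigoplus_nH^0(L^n)$, which is supported on a ray. Let $\tilde\Gamma$ be the strict transform of $\Gamma$. We have $L=\cO(\tilde\Gamma)\otimes\cO(0,2)$, $L\cdot\tilde\Gamma=0$ and $L^2=4$, so $L$ is nef and big. It is not semiample, since $L|_{\tilde\Gamma}$ is not torsion. By Zariski's theorem \cite[Thm.~2.3.15]{Laz04}, its section ring is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:nonfg}(2)$]
Let $S$ be the factorial surface $x^2+y^3+z^7=0$, with vertex $o$. The group $\pi_1(S_*)$ is a perfect central extension of the $(2,3,7)$ triangle group, and it has an irreducible representation in $\mathrm{SU}(2)$ \cite{FS90}. The closure of the image is perfect. It is not the binary icosahedral group, because $A_5$ is not a quotient of the triangle group. So the image is dense.

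Let $\cF$ be the associated flat bundle on $S_*$. The center of $\pi_1(S_*)$ acts by $\pm1$, so the action $\lambda\cdot(x,y,z)=(\lambda^{42}x,\lambda^{28}y,\lambda^{12}z)$ lifts to $\cF$ by parallel transport. Thus $\cF$ comes from a proper orbifold curve with coarse space $\PP^1$, and it is algebraic. The algebra
$$\mathcal R=\bigoplus_{n\ge0}H^0(S_*,\Sym^n\cF)$$
is graded by $n$ and by the weight.

For $n>0$ the bundle $\Sym^n\cF$ is unitary and irreducible, hence stable of degree zero on the orbifold curve \cite{NS65}. It therefore has no nonzero section of weight $\le0$. For even $n$, its direct image on $\PP^1$ has rank $n+1$ and degree at least $-3(n+1)$, because there are three orbifold points. By Riemann--Roch, its twist by $\cO_{\PP^1}(3)$ has a nonzero section. So $\mathcal R$ contains nonzero elements of bounded weight with $n$ arbitrarily large. If $\mathcal R$ were finitely generated, the weight would grow at least linearly in $n$. Hence it is not.

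The module $\fm H^0(S_*,\cF)$ generates $\cF$, so a general element $s$ of it has finitely many zeros. Let $X$ be the hypersurface $\{s=1\}$ in the total space of $\cF^\vee$. As $S$ is factorial, $\det\cF$ is trivial. Hence $X$ is a principal $\G_a$-bundle over the complement of the zeros of $s$ in $S_*$. In particular $X$ is smooth, has trivial class group, and carries a proper action.

The morphism $X\to S_*$ is affine, and $1=s\in\fm\,\cO(X)$. So finitely many affine open sets $X_g$ with $g\in\fm$ cover $X$, and these $g$ generate the unit ideal. Therefore $X$ is affine. Finally, $\cO(X)_{\le n}=H^0(S_*,\Sym^n\cF)$, so the Rees algebra of $X$ is $\mathcal R$.
\end{proof}

\begin{thebibliography}{DHK20}
\bibitem[Bre02]{Bre02} H. Brenner, \emph{On superheight conditions for the affineness of open subsets}, J. Algebra 247 (2002).
\bibitem[Bre03]{Bre03} H. Brenner, \emph{The theory of tight closure from the viewpoint of vector bundles}, arXiv:math/0307161.
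\bibitem[DF14]{DF14} A. Dubouloz, D. R. Finston, \emph{On exotic affine 3-spheres}, J. Algebraic Geom. 23 (2014).
\bibitem[DHK19]{DHK19} A. Dubouloz, I. Hed\'en, T. Kishimoto, \emph{Rees algebras of additive group actions}, arXiv:1906.11016.
\bibitem[DHK20]{DHK20} A. Dubouloz, I. Hed\'en, T. Kishimoto, \emph{Equivariant extensions of $\G_a$-torsors over punctured surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 133--167.
\bibitem[Fie94]{Fie94} K.-H. Fieseler, \emph{On complex affine surfaces with $\C^+$-action}, Comment. Math. Helv. 69 (1994).
\bibitem[FS90]{FS90} R. Fintushel, R. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. 61 (1990).
\bibitem[Gie71]{Gie71} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. 43 (1971).
\bibitem[GKMR]{GKMR} R. V. Gurjar, M. Koras, M. Miyanishi, P. Russell, \emph{Affine threefolds admitting $G_a$-actions}, arXiv:1502.01849.
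\bibitem[Hed]{Hed} I. Hed\'en, \emph{Affine extensions of principal additive bundles over a punctured surface}, arXiv:1407.7638.
\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.
\bibitem[Lip69]{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Miy01]{Miy01} M. Miyanishi, \emph{Open Algebraic Surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.
\bibitem[Nee88]{Nee88} A. Neeman, \emph{Steins, affines and Hilbert's fourteenth problem}, Ann. of Math. 127 (1988).
\bibitem[NS65]{NS65} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).
\bibitem[Rus81]{Rus81} P. Russell, \emph{On affine-ruled rational surfaces}, Math. Ann. 255 (1981).
\end{thebibliography}
\end{document}
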